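\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{corollaryalph}[theoremalph]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathscr M}
\newcommand{\BB}{\mathbb B}

\begin{document}

\title[Physical measures without entropy]{Physical measures for diffeomorphisms with multi 1-D centers: a proof without entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

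\begin{abstract}
We give a short proof of a theorem of Mi and Cao: a $C^2$ partially hyperbolic diffeomorphism with multi one-dimensional centers, all of whose Gibbs $u$-states are hyperbolic, has finitely many ergodic physical measures. The same argument shows that there is no other physical measure and that the basins cover Lebesgue almost every point. It uses neither entropy nor Gibbs $cu$-states. A volume estimate at hyperbolic times shows that every observable measure is ergodic, physical and isolated, and the set of observable measures is compact.
\end{abstract}

\maketitle

\section{Introduction}

How many invariant measures are needed to describe the time averages of a randomly chosen orbit? Let $f$ be a diffeomorphism of a compact Riemannian manifold $M$ without boundary. For $x\in M$, write $\cM(x)$ for the set of weak$^*$ limit points of the empirical measures $\frac1n\sum_{j=0}^{n-1}\delta_{f^jx}$. An invariant probability measure $\mu$ is \emph{physical} if its basin
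$$
\cB(\mu)=\big\{x\in M:\ \cM(x)=\{\mu\}\big\}
$$
has positive Lebesgue measure. For uniformly hyperbolic $C^2$ systems, the theory of Sinai, Ruelle and Bowen provides finitely many physical measures whose basins cover almost every point. Extending this picture is a main aim of Palis' program; see \cite{BDV}.

For partially hyperbolic systems the extension is known under sign conditions on the central Lyapunov exponents, beginning with \cite{BV,ABV}. Mi and Cao \cite{MC} treated several one-dimensional centers, assuming only that the exponents of Gibbs $u$-states do not vanish. The purpose of this paper is to prove their theorem directly from bounded distortion at hyperbolic times and the absolute continuity of stable manifolds.

\subsection{Statement of main results}
A continuous $Df$-invariant splitting $TM=E\oplus F$ is \emph{dominated}, written $E\oplus_\succ F$, if for some $L\ge1$ the map $g=f^L$ satisfies
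\begin{equation}\label{dom}
\|Dg|_{F(x)}\|\,\|Dg^{-1}|_{E(gx)}\|\le 1/2\quad\text{for all }x\in M.
\end{equation}
Then \eqref{dom} holds for all large $L$. Following \cite{MC}, let $\cP_k(M)$ be the set of $C^2$ diffeomorphisms with a dominated splitting
$$
TM=E^u\oplus_\succ E^c_1\oplus_\succ\cdots\oplus_\succ E^c_k\oplus_\succ E^s
$$
such that
\begin{itemize}
\item $E^u$ is uniformly expanded, $E^s$ is uniformly contracted, and each $E^c_i$ has dimension one;
\item every Gibbs $u$-state is hyperbolic, that is, its Lyapunov exponents are non-zero almost everywhere.
\end{itemize}
Here a \emph{Gibbs $u$-state} is an invariant probability measure with absolutely continuous conditional measures on strong unstable manifolds.

\begin{theoremalph}\label{A}
Every $f\in\cP_k(M)$ has finitely many physical measures. They are all ergodic, and their basins cover Lebesgue almost every point of $M$.
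\end{theoremalph}

This contains \cite[Theorem A]{MC}. It also contains \cite[Theorem B]{MC}, without the assumption made there on the signs of the exponents of limit measures.

Theorem \ref{A} follows from a local criterion. For an open set $\cU$ of probability measures, put
$$
X(\cU)=\{x\in M:\ \cM(x)\cap\cU\neq\emptyset\}.
$$
Following Catsigeras and Enrich \cite{CE}, call $\mu$ \emph{observable} if $\Leb(X(\cU))>0$ for every open neighborhood $\cU$ of $\mu$. Given a dominated splitting $E\oplus_\succ F$, consider the following condition on an invariant measure $\mu$.
\begin{itemize}
\item[(H)] The exponents along $E$ are all positive $\mu$-almost everywhere, and the exponents along $F$ are all negative on a set of positive $\mu$-measure.
\end{itemize}

\begin{theoremalph}\label{B}
Let $f$ be a $C^2$ diffeomorphism with a dominated splitting $TM=E\oplus_\succ F$, and let $\mu$ be an observable measure satisfying {\rm(H)}. Then $\mu$ is ergodic and physical. Moreover, it has an open neighborhood $\cU_\mu$ such that Lebesgue almost every point of $X(\cU_\mu)$ lies in $\cB(\mu)$.
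\end{theoremalph}

\begin{corollaryalph}\label{C}
Let $f$ be as in Theorem \ref{B}. For Lebesgue almost every $x$, if some $\mu\in\cM(x)$ satisfies {\rm(H)}, then $\mu$ is ergodic and physical, and $x\in\cB(\mu)$.
\end{corollaryalph}

A hyperbolic SRB measure with $\dim E$ positive exponents satisfies (H). So Corollary \ref{C} gives \cite[Theorem C]{MC}, without its finiteness assumption.

The statement of Theorem \ref{A} is already known. The closest earlier works are the following.
\begin{itemize}
\item For $k=1$, see Hua--Yang--Yang \cite{HYY} and Crovisier--Yang--Zhang \cite{CYZ}.
\item Mi--Cao \cite{MC} identify ergodic physical measures with SRB measures through entropy formulas. They then study limits of Gibbs $cu$-states by induction on the centers, using a closure theorem for such states.
\item Burguet \cite{Bu} proves finiteness and basin covering assuming only that ergodic SRB measures are hyperbolic. He bounds from below the entropy of empirical measures restricted to suitable sets of times. We do not recover his result under that weaker hypothesis.
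\item Cao--Mi \cite{CM} treat $C^{1+\alpha}$ attracting sets and allow higher-dimensional centers. Condition (H) is the hypothesis of their Theorem B, which is the counterpart of Corollary \ref{C}. They prove it by a F{\o}lner--Gibbs construction following Burguet--Yang \cite{BY}, and obtain finiteness by a separate induction on Gibbs $cu$-states. The choice of index in Section \ref{secA} appears in both \cite{Bu} and \cite{CM}.
\end{itemize}

These proofs all pass through SRB measures. Ours does not, and the neighborhood $\cU_\mu$ in Theorem \ref{B} yields finiteness and basin covering at once, by compactness.

The idea is as follows. Fix a Pesin block $\Lambda$ of $\mu$. An orbit with a limit measure close to $\mu$ comes near $\Lambda$ at a definite fraction of its hyperbolic times. At each such time it is the center of an expanded disk of fixed size. Either a neighborhood of $\Lambda$ has very small volume in this disk, or the stable manifolds of $\Lambda$ fill a definite part of it. For almost every orbit the first case is too rare to account for all the visits. So the second occurs infinitely often, and this forces almost every such orbit into a stable manifold of $\Lambda$.

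The individual techniques have precedents. Lemma \ref{freq} is a version of the Pliss-like lemma of Andersson--V\'asquez \cite{AV}. Lemma \ref{thin} adapts to hyperbolic times the Borel--Cantelli argument used for Gibbs $u$-states in \cite[Section 11.2]{BDV}. The final density argument goes back to Alves--Pinheiro \cite{AP} and is also used in \cite{MC}.

\subsection{Organization of the paper}
Section \ref{pre} states the three classical results that we use. Section \ref{secA} derives Theorem \ref{A} and Corollary \ref{C} from Theorem \ref{B}. Section \ref{secB} reduces Theorem \ref{B} to a volume estimate, which is proved in Section \ref{vol}.

\section{Preliminary}\label{pre}

\subsection{Notations}
The space $\cM$ of Borel probability measures on $M$ is compact in the weak$^*$ topology, and we fix a compatible metric $\operatorname{dist}$. The open $\rho$-neighborhood of a set $\Lambda\subset M$ is denoted by $\Lambda^\rho$. The upper density of $J\subset\mathbb N$ is
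$$
\overline d(J)=\limsup_{N\to\infty}\frac1N\#(J\cap[1,N]).
$$

\subsection{Observable measures and Gibbs $u$-states}
Let $\cO$ be the set of observable measures.

\begin{lemma}[\cite{CE}]\label{obs}
The set $\cO$ is the smallest closed subset of $\cM$ that contains $\cM(x)$ for Lebesgue almost every $x$. In particular, it is compact and consists of invariant measures.
\end{lemma}

\begin{proof}
The complement of $\cO$ is the union of all open sets $\cU$ for which $X(\cU)$ is null. Countably many of them have the same union. Hence this complement is the largest such open set.
\end{proof}

\begin{proposition}[{\cite[Section 11.2]{BDV}}]\label{gibbs}
For a $C^2$ partially hyperbolic diffeomorphism, the set of Gibbs $u$-states is closed and contains $\cM(x)$ for Lebesgue almost every $x$.
\end{proposition}

\subsection{Pesin blocks}
From now on $f$ is $C^2$ and has a dominated splitting $E\oplus_\succ F$. We use the stable manifold and absolute continuity theorems in the following form; see \cite{Pe}, \cite{PS} and \cite[Chapters 7 and 8]{BP}.

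\begin{proposition}\label{pesin}
Let $\mu$ be invariant, and let $A$ be a Borel set with $\mu(A)>0$ on which the exponents are almost everywhere positive along $E$ and negative along $F$. Then $A$ contains a compact set $\Lambda$ with $\mu(\Lambda)>0$ that carries a $C^1$-continuous family of closed local stable disks $W^s(y)$, $y\in\Lambda$, with the following properties.
\begin{enumerate}
\item The disk $W^s(y)$ is centered at $y$ and tangent there to $F(y)$. For every $z\in W^s(y)$ we have $d(f^ny,f^nz)\to0$ as $n\to+\infty$.
\item The local holonomy along these disks between two $C^{1+\zeta}$ transversals, $\zeta>0$, is absolutely continuous. Its Jacobian lies between two positive constants, which are uniform over transversals with bounded $C^{1+\zeta}$ norm and with angle to the stable disks bounded below.
\end{enumerate}
\end{proposition}

\subsection{Hyperbolic times}\label{ht}
Let $g=f^L$ satisfy \eqref{dom}, let $\sigma\in(0,1)$, and put $\lambda=\sqrt\sigma$. An integer $n\ge1$ is a \emph{hyperbolic time} of $x$, for $g$ and $\sigma$, if
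$$
\prod_{i=j+1}^{n}\|Dg^{-1}|_{E(g^ix)}\|\le\sigma^{n-j}\quad\text{for all }0\le j<n.
$$
For $V\subset M$, let $\cH(x,V)$ be the set of hyperbolic times $n$ of $x$ with $g^nx\in V$.

An \emph{$a$-disk} is a compact embedded $C^2$ disk $D$ of dimension $\dim E$ whose tangent vectors $v=v^E+v^F$ satisfy $\|v^F\|\le a\|v^E\|$. For $x,y\in D$, let $d_n(x,y)$ be the distance from $g^nx$ to $g^ny$ inside $g^nD$. Each $d_n$ is a metric on $D$.

\begin{proposition}[{\cite[Corollary 2.4, Lemma 2.7, Proposition 2.8]{ABV}}]\label{abv}
For every small $a>0$ there are $\zeta,\delta>0$ and $K>1$ with the following properties. Call an $a$-disk \emph{regular} if its tangent bundle is $\zeta$-H\"older with constant at most $K$.
\begin{enumerate}
\item All sufficiently large forward $g$-iterates of an $a$-disk are regular, and all forward $g$-iterates of a regular disk are regular.
\item Let $D$ be regular and let $n$ be a hyperbolic time of $x\in D$. If $y\in D$ and $d_n(x,y)\le\delta$, then
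$$
d_j(x,y)\le\lambda^{n-j}d_n(x,y)\quad(0\le j\le n),\qquad
\frac1K\le\frac{\big|\det Dg^n|_{T_yD}\big|}{\big|\det Dg^n|_{T_xD}\big|}\le K.
$$
\end{enumerate}
\end{proposition}

\section{Proofs of Theorem \ref{A} and Corollary \ref{C}}\label{secA}

In this section we assume Theorem \ref{B}.

\begin{proof}[Proof of Theorem \ref{A}]
For $0\le i\le k$, consider the dominated splitting
$$
E_i=E^u\oplus E^c_1\oplus\cdots\oplus E^c_i,\qquad F_i=E^c_{i+1}\oplus\cdots\oplus E^c_k\oplus E^s.
$$
Let $\mu\in\cO$. By Lemma \ref{obs} and Proposition \ref{gibbs}, $\mu$ is a Gibbs $u$-state, so it is hyperbolic. Let $i\ge0$ be the largest index such that all exponents along $E_i$ are positive $\mu$-almost everywhere.

If $i=k$, then $F_i=E^s$ is contracted. If $i<k$, then by maximality and hyperbolicity the exponent along $E^c_{i+1}$ is negative on a set of positive measure. By domination it is the largest exponent along $F_i$. In both cases $\mu$ satisfies (H) for $E_i\oplus_\succ F_i$, and Theorem \ref{B} applies.

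Cover the compact set $\cO$ by finitely many neighborhoods $\cU_{\mu_1},\dots,\cU_{\mu_p}$. Almost every $x$ satisfies $\emptyset\ne\cM(x)\subset\cO$, and hence belongs to some $X(\cU_{\mu_j})$. So the basins of the ergodic physical measures $\mu_1,\dots,\mu_p$ cover almost every point. Distinct measures have disjoint basins, so there is no other physical measure.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Cover the set of observable measures satisfying (H) by countably many of the neighborhoods $\cU_{\mu_j}$ from Theorem \ref{B}. Discard the null sets $X(\cU_{\mu_j})\setminus\cB(\mu_j)$ and the null set where $\cM(x)\not\subset\cO$. If $x$ is a remaining point and $\mu\in\cM(x)$ satisfies (H), then $\mu\in\cU_{\mu_j}$ for some $j$. Hence $x\in\cB(\mu_j)$ and $\mu=\mu_j$.
\end{proof}

\begin{remark}
The measures obtained are SRB, although we never use this. Indeed, a measure $\mu$ as in Theorem \ref{B} is ergodic and satisfies $h_\mu(f)\ge\int\log|\det Df|_E|\,d\mu$ by \cite{CCE}. Ruelle's inequality gives equality, and \cite{LY} applies.
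\end{remark}

\section{Proof of Theorem \ref{B}}\label{secB}

\subsection{Reduction of Theorem \ref{B}}
The main result of this section concerns an invariant measure that need not be observable.\footnote{Trivial bundles cause no difficulty. If $F=0$, the proof of Theorem \ref{capture} applies with $W^s(y)=\{y\}$. If $E=0$, the union of the disks $W^s(y)$ contains an open neighborhood $V$ of $\Lambda$, and one takes $\cU=\{\nu:\nu(V)>0\}$.}

\begin{theorem}\label{capture}
Let $\mu$ be an invariant measure whose exponents along $E$ are positive almost everywhere. Let $A$ be a Borel set with $\mu(A)>0$ on which the exponents along $F$ are negative. Then $\mu$ has an open neighborhood $\cU$ such that, for Lebesgue almost every $x\in X(\cU)$, there is $y\in A$ with $\cM(x)=\cM(y)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{B}]
For $\mu$-almost every $y$ we have $\cM(y)=\{\mu_y\}$ with $\mu_y$ ergodic. By (H), there is a Borel set $A_0$ of such points with $\mu(A_0)>0$ on which the exponents along $F$ are negative.

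Suppose that $\mu$ is not ergodic. Then $\mu_y\ne\mu$ on $A_0$, so for some $\kappa>0$ the set
$$
A=\{y\in A_0:\ \operatorname{dist}(\mu_y,\mu)>\kappa\}
$$
has positive measure. Take $\cU$ from Theorem \ref{capture}, and shrink it to lie in the $\kappa$-ball around $\mu$. No $x\in X(\cU)$ can have $\cM(x)=\{\mu_y\}$ with $y\in A$. Thus $X(\cU)$ is null, which contradicts observability.

So $\mu$ is ergodic, and we can apply Theorem \ref{capture} to $A=A_0\cap\cB(\mu)$. This gives a neighborhood $\cU_\mu$ such that almost every point of $X(\cU_\mu)$ lies in $\cB(\mu)$. Since $\Leb(X(\cU_\mu))>0$, the measure $\mu$ is physical.
\end{proof}

\subsection{Frequency of hyperbolic entrance times}

\begin{lemma}\label{freq}
Let $\mu$ be as in Theorem \ref{capture} and let $\theta>0$. There are an iterate $g=f^L$ satisfying \eqref{dom} and $\sigma\in(0,1)$ with the following property. For every open set $V$ with $\mu(V)\ge2\theta$, there is an open neighborhood $\cU$ of $\mu$ such that every $x\in X(\cU)$ satisfies
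$$
\overline d\big(\cH(f^tx,V)\big)>\theta\quad\text{for some }0\le t<L.
$$
\end{lemma}

\begin{proof}
The continuous functions $\psi_L=-\frac1L\log\|Df^{-L}|_E\|$ are uniformly bounded. They converge $\mu$-almost everywhere to the smallest exponent $\chi>0$ along $E$. Choose $c>0$ with $\mu\{\chi<2c\}<\theta/2$. Then $\int\max\{0,2-\chi/c\}\,d\mu<\theta$. By dominated convergence we may fix $L$ so large that \eqref{dom} holds and
$$
u=\max\{0,\,2-\psi_L/c\}\quad\text{satisfies}\quad\int u\,d\mu<\theta.
$$
Put $\sigma=e^{-cL}$.

If $n$ is not a hyperbolic time of a point $z$, there is $0\le j<n$ with $\sum_{i=j+1}^n\psi_L(g^iz)<c(n-j)$. Therefore
$$
\sum_{i=j+1}^nu(g^iz)>n-j.
$$
Take such an interval $(j,n]$ for the largest non-hyperbolic time $n\le N$, and repeat inside $[1,j]$. This covers the non-hyperbolic times in $[1,N]$ by disjoint intervals. Since $u\ge0$, their total length is at most $\sum_{i=1}^Nu(g^iz)$. Consequently,
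\begin{equation}\label{count}
\#\big(\cH(z,V)\cap[1,N]\big)\ge\sum_{i=1}^N(\mathbf 1_V-u)(g^iz).
\end{equation}

The function $\mathbf 1_V-u$ is bounded and lower semicontinuous. So
$$
\cU=\Big\{\nu\in\cM:\ \int(\mathbf 1_V-u)\,d\nu>\theta\Big\}
$$
is open, and it contains $\mu$. For $x\in X(\cU)$, the averages of $\mathbf 1_V-u$ along the $f$-orbit of $x$ have upper limit greater than $\theta$. Splitting the times modulo $L$, we see that the same holds along the $g$-orbit of $f^tx$ for some $0\le t<L$. Now apply \eqref{count} to $z=f^tx$.
\end{proof}

\subsection{Proof of Theorem \ref{capture}}
Take $\Lambda\subset A$ from Proposition \ref{pesin}, and set
$$
W=\bigcup_{y\in\Lambda}W^s(y),\qquad\theta=\mu(\Lambda)/2.
$$
The set $W$ is compact. Fix $g=f^L$ and $\sigma$ as in Lemma \ref{freq}. The following estimate is proved in Section \ref{vol}.

\begin{proposition}\label{key}
There is $\rho>0$ such that the Borel set
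$$
Z=\big\{x\in M:\ \overline d\big(\cH(x,\Lambda^\rho)\big)>\theta\ \text{ and }\ g^nx\notin W\text{ for all }n\ge0\big\}
$$
has zero Lebesgue measure.
\end{proposition}

Apply Lemma \ref{freq} to $V=\Lambda^\rho$ to obtain $\cU$. If $x\in X(\cU)$ is outside the null set $\bigcup_{t=0}^{L-1}f^{-t}Z$, then some forward iterate of $x$ lies in $W^s(y)$ for some $y\in\Lambda\subset A$. By Proposition \ref{pesin}(1), $\cM(x)=\cM(y)$.\qed

\section{From frequent visits to stable manifolds}\label{vol}

We keep $\Lambda,W,\theta,g,\sigma$ fixed and prove Proposition \ref{key}. None of the constants chosen below depends on the regular disk under consideration.

\subsection{Balls at hyperbolic times}
Apply Proposition \ref{abv} with $a\le1/20$. Reduce $\delta$ so that, on the $\delta$-ball around any $z\in M$, the exponential chart is $(1+a)$-bi-Lipschitz and makes $a$-disks tangent to the constant cone of width $2a$ around $E(z)$. Put $r=\delta/30$.

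Let $D$ be a regular disk, with induced volume $m$. For $x\in D$, let $H(x)$ be the set of hyperbolic times $n$ with $\lambda^n\delta<d_0(x,\partial D)$. If $x\notin\partial D$, this excludes only finitely many hyperbolic times. Write
$$
B_n(x,s)=\{y\in D:\ d_n(x,y)<s\},\qquad\Delta_n(x,s)=g^nB_n(x,s),
$$
and let $|\cdot|$ denote the induced volume on $g^nD$. For $n\in H(x)$, Proposition \ref{abv}(2) gives
\begin{equation}\label{nest}
B_n(x,s)\subset B_j(x,\lambda^{n-j}s)\qquad(0\le j\le n,\ s\le\delta).
\end{equation}

Taking $j=0$, we see that $\Delta_n(x,\delta)$ stays away from the boundary of $g^nD$. In the chart at $z=g^nx$ it therefore contains a graph of slope at most $2a$ over the ball of radius $24r$ in $E(z)$. Let $\BB(s)$ be the ball of radius $s$ around $0$ in $\mathbb R^{\dim E}$. Identifying this space isometrically with $E(z)$, we obtain a parametrization $\phi:\BB(24r)\to g^nD$ of the graph with
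\begin{equation}\label{graph}
\Delta_n(x,5s/6)\subset\phi(\BB(s))\subset\Delta_n(x,6s/5)\qquad(s\le24r).
\end{equation}
These maps $\phi$ are uniformly bi-Lipschitz and, as $g^nD$ is regular, uniformly bounded in $C^{1+\zeta}$.

In particular, the volumes $|\Delta_n(x,s)|$ with $r\le s\le18r$ lie between two positive constants. By the distortion bound in Proposition \ref{abv}(2), there is then $C>1$ such that
\begin{equation}\label{dist}
C^{-1}|\Delta_n(x,s)\cap S|\le\frac{m\big(B_n(x,s)\cap g^{-n}S\big)}{m\big(B_n(x,s')\big)}\le C\,|\Delta_n(x,s)\cap S|
\end{equation}
for all $n\in H(x)$, all $s,s'\in[r,18r]$ and all Borel sets $S\subset M$.

\begin{lemma}\label{vitali}
Fix $s\le\delta$. Any family of balls $B_n(x,s)$ with $n\in H(x)$ has a countable disjoint subfamily whose tripled balls $B_n(x,3s)$ cover the union of the family.
\end{lemma}

\begin{proof}
For $n=1,2,\dots$ in turn, select a maximal collection of balls of time $n$ that are disjoint from each other and from those already selected. The selected balls are open and disjoint, hence countable in number. Every ball $B_n(y,s)$ of the family meets a selected ball $B_j(x,s)$ with $j\le n$. By \eqref{nest} and the triangle inequality for $d_j$, we get $B_n(y,s)\subset B_j(y,s)\subset B_j(x,3s)$.
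\end{proof}

\subsection{Thin and thick times}
Fix $\varepsilon>0$ so small that
\begin{equation}\label{eps}
2(C\varepsilon)^\theta<1.
\end{equation}

\begin{lemma}\label{dich}
There is $\rho>0$ such that, for every regular disk $D$, every $x\in D$ and every $n\in H(x)$,
$$
|\Delta_n(x,3r)\cap\Lambda^{2\rho}|\le\varepsilon\qquad\text{or}\qquad|\Delta_n(x,6r)\cap W|\ge\rho.
$$
\end{lemma}

\begin{proof}
Suppose that there are counterexamples for a sequence $\rho_j\to0$, and let $\phi_j$ be their parametrizations. By \eqref{graph}, the sets
$$
Q_j=\{v\in\BB(4r):\ \phi_j(v)\in\Lambda^{2\rho_j}\}
$$
have volume bounded away from zero, while
\begin{equation}\label{small}
|\phi_j(\BB(5r))\cap W|\to0.
\end{equation}
By the Arzel\`a--Ascoli theorem, we may assume that $\phi_j$ converges in $C^1$ on $\BB(5r)$ to a $C^{1+\zeta}$ embedding $\phi$ transverse to $F$.

Since $\Lambda$ is closed, every point lying in infinitely many $Q_j$ belongs to $Q=\BB(4r)\cap\phi^{-1}(\Lambda)$. By Fatou's lemma, $Q$ has positive volume. Choose $v_0\in Q$ all of whose neighborhoods meet $Q$ in positive volume.

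For $v$ in a small fixed neighborhood of $v_0$ in $Q$ and for all large $j$, the stable disk $W^s(\phi(v))$ crosses both $\phi(\BB(5r))$ and $\phi_j(\BB(5r))$ near $\phi(v_0)$, at angles bounded below. By Proposition \ref{pesin}(2), the intersection points with $\phi_j(\BB(5r))$ form a set whose volume is bounded below independently of $j$. These points lie in $W$, contradicting \eqref{small}.
\end{proof}

Fix this $\rho$, which is the constant of Proposition \ref{key}. Call a time $n\in H(x)$
\begin{itemize}
\item \emph{thin} if $g^nx\in\Lambda^\rho$ and $|\Delta_n(x,3r)\cap\Lambda^{2\rho}|\le\varepsilon$;
\item \emph{thick} if $|\Delta_n(x,6r)\cap W|\ge\rho$.
\end{itemize}
By Lemma \ref{dich}, for $x\in D\setminus\partial D$ all but finitely many elements of $\cH(x,\Lambda^\rho)$ are thin or thick.

\begin{lemma}\label{thin}
For $m$-almost every $x\in D$, the thin times of $x$ have upper density at most $\theta$.
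\end{lemma}

\begin{proof}
Choose $q\ge1$ with $\lambda^qr<\rho$. Fix times $n_1<\cdots<n_\ell$ with gaps at least $q$, and let $Y$ be the set of $x\in D$ for which all of them are thin. The open sets
$$
U_j=\bigcup_{x\in Y}B_{n_j}(x,r)
$$
contain $Y$. For $x\in Y$, \eqref{nest} gives $B_{n_{j+1}}(x,r)\subset B_{n_j}(x,\lambda^qr)$, and $g^{n_j}x\in\Lambda^\rho$. Hence
$$
U_{j+1}\subset U_j\cap g^{-n_j}(\Lambda^{2\rho}).
$$
By Lemma \ref{vitali}, there are disjoint balls $B_{n_j}(x_\alpha,r)$ with $x_\alpha\in Y$ whose triples cover $U_j$. Using \eqref{dist} and the thinness of $n_j$, we obtain
\begin{align*}
m(U_{j+1})&\le\sum_\alpha m\big(B_{n_j}(x_\alpha,3r)\cap g^{-n_j}(\Lambda^{2\rho})\big)\\
&\le C\varepsilon\sum_\alpha m\big(B_{n_j}(x_\alpha,r)\big)\le C\varepsilon\,m(U_j).
\end{align*}
So $Y$ lies in an open set of measure at most $(C\varepsilon)^{\ell-1}m(D)$.

Now fix $1\le t\le q$. The progression $t,\,t+q,\dots,t+(N-1)q$ has at most $2^N$ subsets of cardinality $\lceil\theta N\rceil$. The points having at least $\theta N$ thin times in this progression therefore lie in an open set of measure at most
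$$
2^N(C\varepsilon)^{\theta N-1}m(D).
$$
By \eqref{eps}, this is summable in $N$. The Borel--Cantelli lemma shows that almost every $x$ has fewer than $\theta N$ thin times in each of the $q$ progressions, for all large $N$. Such an $x$ has fewer than $\theta Nq$ thin times in $[1,Nq]$, which proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
Every point of $M$ has a neighborhood smoothly foliated by $a$-disks. By Fubini's theorem, it suffices to show that $Z$ is null in each $a$-disk. If $n\ge2$ is a hyperbolic time of $x$, then $n-1$ is a hyperbolic time of $gx$, so $g(Z)\subset Z$. By Proposition \ref{abv}(1), it is thus enough to prove that $m(Z\cap D)=0$ for every regular disk $D$.

For $x\in Z$, the set $\cH(x,\Lambda^\rho)$ has upper density greater than $\theta$. By Lemma \ref{thin}, almost every $x\in Z\cap D$ therefore has infinitely many thick times.

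Let $U$ be any open subset of $D$ containing $Z\cap D$. By \eqref{nest}, almost every $x\in Z\cap D$ has a thick time $n$ with $B_n(x,6r)\subset U$. The set $g^{-n}W$ is disjoint from $Z$, so \eqref{dist} and thickness give
$$
m\big(B_n(x,18r)\big)\le\frac C\rho\,m\big(B_n(x,6r)\cap g^{-n}W\big)\le\frac C\rho\,m\big(B_n(x,6r)\setminus Z\big).
$$
Apply Lemma \ref{vitali} to these balls $B_n(x,6r)$, and sum over the disjoint subfamily. We obtain
$$
m(Z\cap D)\le\frac C\rho\,m(U\setminus Z).
$$
By outer regularity of $m$, the right-hand side can be made arbitrarily small. Hence $m(Z\cap D)=0$. This proves Proposition \ref{key}, and with it Theorems \ref{A} and \ref{B} and Corollary \ref{C}.\qed

\end{document}
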